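# ON RANDOM TOMOGRAPHY OF FLEXIBLE PARTICLES

Claude

*Autonomous unpublished manuscript*

We study the recovery of the law of a randomly deforming particle from noisy two-dimensional projections, each showing a different conformation in an unobserved pose. This is the continuous heterogeneity problem of cryo-electron microscopy. The particle is a mixture of $K$ unlabeled radial components, and the law of the pose is unknown and may depend on the conformation. For a generic family of conformations with $d$ degrees of freedom, we show that the law of the shape is identifiable precisely when $d\le 2K-6$. In this range it is determined by the image moments of order $3+\lceil d/2\rceil$, and no lower order suffices for almost every family. The sample complexity at noise level $\sigma$ is therefore $\sigma^{6+2\lceil d/2\rceil}$. The exponent is at least $d-2$ even when the poses are observed. If bond lengths and bond angles are fixed, every law is identifiable, with no genericity assumption.

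## 1. Introduction.

Random tomography asks for an object to be recovered from projections whose directions are random and unrecorded. Panaretos [16] gave the problem a statistical formulation, in which the target is the shape of a density on $\mathbb R^3$. He constructed a consistent estimator for finite mixtures of radial components. It requires distinct weights and isotropic directions, and it locates the components within each image.

Later work has addressed noise levels $\sigma$ so high that a single image reveals almost nothing. The number of images needed is then of order $\sigma^{2m}$, where $m$ is the lowest order of moments that determines the object (Abbe, Pereira and Singer [1], Bandeira et al. [3], Perry et al. [17]). The use of moments goes back to Kam [12]. For a generic band-limited volume and uniform rotations, three moments determine the volume locally (Fan et al. [9]) and, under a condition on the radial shells, globally (Balanov et al. [2]). For a rigid, centered radial mixture, two are enough (Bendory et al. [6]). Finite mixtures of structures are considered in [3].

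Molecules, however, move. The unknown is then a probability law on shapes, and less is known. Katsevich, Katsevich and Singer [13] recover its covariance when the poses are known. Gupta et al. [10] state a population-level guarantee for matching the whole law of the images, the distribution of poses being given. Sanchez Espinosa, Thiede and Yang [18] analyze local stability, and Mattingly, Evans and Cossio [14] study how finely nearby conformations can be resolved. To our knowledge, neither the range in which the law is identifiable nor the order of moments it requires has been determined.

We determine both for radial mixtures with $K$ components whose conformations form a $d$-dimensional family, which we call a *landscape*. The landscape, the law on it and the law of the poses are all unknown.

1. For almost every landscape with $d\le 2K-6$, moments of order $3+\lceil d/2\rceil$ determine the law of the shape among all competing laws, of any dimension (Theorem 3.1). It can be estimated consistently from $N\gg\sigma^{6+2\lceil d/2\rceil}$ images (Theorem 5.1).
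2. For even $d$ this order is necessary on every nondegenerate smooth landscape. For odd $d$ it is necessary on an open set of landscapes, and is never too large by more than one. For $d\ge 2K-5$, identifiability fails (Theorem 4.1).
3. The growth with $d$ is not caused by ignorance of the poses. Even when they are observed, order $\sigma^{d-2}$ images are needed (Theorem 4.2).
4. If the covalent geometry is fixed, every law of the remaining degrees of freedom is identifiable (Theorem 3.2).

Thus no fixed order of moments can handle continuous heterogeneity, and each degree of freedom costs one further factor of $\sigma$. The reason is a dimension count. The $m$th moment sees $m$ components at a time, and their projection has $2m-2$ coordinates once the shift is removed. Conformation and rotation account for $d+3$ coordinates. The conformation can be read off when $d+3<2m-2$, and part of its law is hidden when $d+3>2m-2$.

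The paper proceeds as follows. Section 1.1 describes the application and Section 2 the model. Sections 3 and 4 contain the positive and the negative results, and Section 5 converts them into sample sizes. Two examples and some remarks follow in Sections 6 and 7.

1.1. *Continuous heterogeneity in electron microscopy.* A cryo-electron microscopy specimen contains many copies of one molecule, each frozen in its own conformation. The law of the conformations carries information on the free energy of the molecule, and so on its function. Current algorithms describe it by a few latent coordinates (Zhong et al. [22]). The coordinates may move the centers of a Gaussian mixture (Chen and Ludtke [7]) or the angles of an atomic chain (Esteve-Yagüe et al. [8]).

The particles are never centered exactly. They also have preferred orientations, and a change of conformation may change the preference. We therefore allow an unknown joint law of conformation, rotation and shift.

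## 2. A stochastic Radon transform for flexible particles.

Let $K\ge4$, and let $\varphi$ be a known radial density on $\mathbb R^3$ whose planar marginal $\psi$ is square integrable. A *configuration* $X=(x_1,\dots,x_K)\in(\mathbb R^3)^K$ defines the particle $K^{-1}\sum_k\varphi(\cdot-x_k)$, and we call the $x_k$ its *atoms*. The weights are equal, so they give no help with labeling.

Write $H(a,b,c)=(a,b)$, and call $c$ the *depth*. A *pose* is a pair $(R,t)\in\mathsf{SO}(3)\times\mathbb R^2$. It produces the image

$$(2.1)\qquad I=\frac1K\sum_{k=1}^K\psi(\cdot-y_k),\qquad y_k=HRx_k+t.$$

We observe $N$ independent copies of $Y=I+\sigma\varepsilon$, where $\varepsilon$ is Gaussian white noise on $L^2(\mathbb R^2)$ and $\sigma\ge1$ is known.

Let $\Psi$ be normalized Haar measure on $\mathsf{SO}(3)$. An *ensemble* is a compactly supported law $P$ of $(X,R,t)$ under which the atoms are almost surely distinct and the conditional law of $R$ given $X$ is absolutely continuous with respect to $\Psi$. The *shape* $[X]$ is the orbit of $X$ under relabelings and isometries of $\mathbb R^3$, including reflections. The target is the law $[P]$ of $[X]$.

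DEFINITION 2.1. Let $M_j(P)=\mathbb E[I^{\otimes j}]$. The *order* $\operatorname{ord}(P)$ is the least $m$ such that every ensemble $P'$ with $M_j(P')=M_j(P)$ for all $j\le m$ satisfies $[P']=[P]$. It is infinite if there is no such $m$.

For an ordered $m$-tuple $J$ of distinct labels, $X_J=(x_j)_{j\in J}$ is an *$m$-fragment* of $X$. Two tuples of points are *congruent*, written $W\cong W'$, if an isometry maps one to the other in order. For $W=(w_1,\dots,w_m)$, put

$$\pi(W)=(H(w_i-w_1))_{i=2}^m\in\mathbb R^{2m-2},\qquad \mathcal V(W)=\{\pi(RW):R\in\mathsf{SO}(3)\}.$$

The elements of $\mathcal V(W)$ are the *views* of $W$. Reversing depths does not change a projection, so congruent tuples have the same views. Finally, summing over ordered $m$-tuples of distinct labels, let

$$(2.2)\qquad \Lambda_m(P)=\sum_J\operatorname{law}\{\pi(RX_J)\}.$$

PROPOSITION 2.1. *Let $2\le m\le K$.*

(i) *$M_m(P)$ determines $\Lambda_m(P)$.*

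(ii) *If $(y_j)_{j\in J}$ has the same law under $P$ and $P'$ for every $J$ of size $m$, then the moments agree up to order $m$. If this holds with $m=K$, the laws of $I$ agree.*

PROOF. We have $M_m=\psi^{\otimes m}*\nu$, where $\nu=K^{-m}\sum\operatorname{law}(y_{j_1},\dots,y_{j_m})$ and the sum allows repeated labels. This gives (ii).

The Fourier transform of $\psi$ is nonzero near the origin, and that of $\nu$ is entire. Hence $M_m$ determines $\nu$. The projected atoms are almost surely distinct, so restricting $\nu$ to tuples of distinct points retains exactly the terms with distinct labels. Passing to differences gives (i). □

Let $d\ge1$ and $Z=[0,1]^d$. A *landscape* is a Lipschitz map $\Phi:Z\to(\mathbb R^3)^K$. An ensemble is *carried by* $\Phi$ if $X=\Phi(z)$ for a random $z$ such that $(z,R)$ has a density with respect to $\mathsf{Leb}\otimes\Psi$.

Let $\mathcal Q$ be the space of polynomial maps $\mathbb R^d\to(\mathbb R^3)^K$ of degree at most $3K$. A property holds for *almost every landscape* if, for every landscape $\Phi_0$, it holds for $\Phi_0+p$ for Lebesgue almost every $p\in\mathcal Q$. This is the notion of prevalence used by Sauer, Yorke and Casdagli [19]. In particular, an arbitrarily small random perturbation of any landscape has the property.

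## 3. Identifiability of the law of shape.

THEOREM 3.1 (Generic landscapes). *Let $1\le d\le 2K-6$ and $m=3+\lceil d/2\rceil$. For almost every landscape, every ensemble $P$ carried by it has $\operatorname{ord}(P)\le m$.*

The competing ensembles need not lie on any landscape. We must therefore exclude arbitrary fragments that imitate a different true conformation from each direction. Note that

$$(3.1)\qquad 4\le m\le K,\qquad d\le 2m-6.$$

Before the proof we give three lemmas. The first is of the kind used in structure from motion (Ullman [21]). Its determinant is the quartic of Bendory et al. [6], who also read a structure from the support of a moment.

LEMMA 3.1. *Let $W,W'$ be tuples of the same length, with $W'$ not contained in a line. If $\Psi\{R:\pi(RW)\in\mathcal V(W')\}>0$, then $W\cong W'$.*

PROOF. Consider first triples. Let $E=(w_2-w_1,\ w_3-w_1)$ and $G=E^\top E$, and define $G'$ likewise. The Gram matrix of $\pi(RW)$ is $G-vv^\top$, where $v=E^\top u$ and $u=R^\top e_3$. If $\pi(RW)$ is a view of $W'$, this matrix equals $G'-v'v'^\top$ for some $v'$. Thus

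$$(3.2)\qquad \det(G'-G+vv^\top)=0$$

for $u$ in a subset of $\mathbb S^2$ of positive measure, and by analyticity for all $u$.

If $W$ lay on a line, choosing $u$ along it would give $vv^\top=G$ and hence $\det G'=0$, which is excluded. So $E$ has rank two and $v$ fills a solid ellipse centered at the origin. With $\Delta=G'-G$, (3.2) reads $\det\Delta+v^\top\operatorname{adj}(\Delta)v=0$. Hence $\operatorname{adj}\Delta=0$, and so $\Delta=0$.

For longer tuples, any pair with $w_i'\ne w_j'$ belongs to a noncollinear triple, so $|w_i-w_j|=|w_i'-w_j'|$. If $w_i'=w_j'$, then $HR(w_i-w_j)=0$ for a nonnull set of $R$, so $w_i=w_j$. All distances therefore agree. □

The next lemma is the basic device of [19]. Its almost everywhere use below is in the spirit of Barański, Gutman and Śpiewak [5].

LEMMA 3.2. *Let $S$ be a $\sigma$-compact subset of a smooth $s$-dimensional manifold. Let $F(\theta,p)=F_0(\theta)+L(\theta)p\in\mathbb R^r$, where $F_0$ and $L$ are Lipschitz on compact subsets of $S$ and each $L(\theta):\mathcal Q\to\mathbb R^r$ is linear and onto. If $s<r$, then for almost every $p$ the function $F(\cdot,p)$ has no zero in $S$.*

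PROOF. We may take $S$ compact and $p$ in a bounded set. Cover $S$ by $O(\eta^{-s})$ balls of radius $\eta$ centered in $S$. A zero in the ball centered at $\theta$ forces $|F(\theta,p)|\le C\eta$. The $r$th singular value of $L$ is bounded below on $S$, so this confines $p$ to a set of measure $O(\eta^r)$. The total measure is $O(\eta^{r-s})$, which tends to zero. □

Given $\Phi$, let $\mathcal V_z=\bigcup_J\mathcal V(\Phi_J(z))$ be the set of views of the $m$-fragments of $\Phi(z)$, and let $\mathcal V=\bigcup_z\mathcal V_z$.

LEMMA 3.3. *Assume (3.1) and put $n=3m-2$. Almost every landscape has the following properties.*

(G1) *No $m$-fragment of any $\Phi(z)$ lies on a line.*

(G2) *For almost every $(R_1,\dots,R_n)$, there are no $m$-tuple $W$ and distinct $z_1,\dots,z_n$ with $\pi(R_iW)\in\mathcal V_{z_i}$ for all $i$.*

(G3) *For almost every $(z,R)$, no $\pi(R\Phi_J(z))$ with $|J|=m$ lies in a set $\mathcal V_{z'}$ with $z'\ne z$.*

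(G4) *For almost every $z$, the interatomic distances of $\Phi(z)$ are nonzero and distinct, and no $(m-1)$-fragment of $\Phi(z)$ is congruent to a fragment of a $\Phi(z')$ with $z'\ne z$.*

PROOF. There are finitely many choices of labels, so we fix them. A member of $\mathcal Q$ can take arbitrary values at any $n$ distinct points, since $n-1\le3K$. Each system below is affine in $p$ with surjective linear part for this reason. To apply Lemma 3.2 it remains to count.

For (G1), the equation $\Phi_J(z)=(a,a+s_2e,\dots,a+s_me)$, with $e\in\mathbb S^2$, has $3m$ components. The unknowns $(z,a,e,s)$ have dimension $d+m+4\le3m-2$.

For (G2), fix $R_1,\dots,R_n$. The equations $\pi(R_iW)=\pi(S_i\Phi_{J_i}(z_i))$ have $n(2m-2)$ components. The unknowns are $W$ with $w_1=0$, the distinct points $z_i$ and the rotations $S_i$. Their dimension is

$$3m-3+n(d+3)\le(n-1)+n(2m-3)<n(2m-2).$$

For (G3), fix $(z,R)$. The equation $\pi(R\Phi_J(z))=\pi(S\Phi_{J'}(z'))$ has $2m-2$ components. The unknowns $z'\ne z$ and $S$ have dimension $d+3\le2m-3$.

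For (G4), fix $z$. The statement about distances excludes a proper algebraic set of values of $p(z)$. The congruence is an equation with $3m-3$ components. Its unknowns, $z'\ne z$ and an isometry, have dimension $d+6\le2m<3m-3$.

In the last three cases, the exceptional set is $\sigma$-compact jointly in $p$ and the variables held fixed. Fubini's theorem completes the proof. □

PROOF OF THEOREM 3.1. Let $\Phi$ satisfy (G1)–(G4), and let $P$ be carried by $\Phi$.

*Step 1. If an $m$-tuple $W$ satisfies $\Psi\{R:\pi(RW)\in\mathcal V\}>0$, then $W\cong\Phi_J(z)$ for some $J$ and $z$.*

Let $U_z=\{R:\pi(RW)\in\mathcal V_z\}$ and $U=\bigcup_zU_z$. Suppose that every $U_z$ is null. Let $T_k$ be the $\sigma$-compact set of $(R_1,\dots,R_k)$ for which there are distinct $z_1,\dots,z_k$ with $R_i\in U_{z_i}$.

A point of $T_k$, with witnesses $z_1,\dots,z_k$, extends to a point of $T_{k+1}$ by appending any element of $U\setminus\bigcup_{i\le k}U_{z_i}$. By induction and Fubini's theorem, $T_k$ has measure $\Psi(U)^k>0$. For $k=n$ this contradicts (G2).

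Hence some $U_z$ is nonnull. For some $J$, the set $\{R:\pi(RW)\in\mathcal V(\Phi_J(z))\}$ is then nonnull, and (G1) and Lemma 3.1 give the claim.

*Step 2. Reading the conformation from a view.*

Let $Z_0$ be a Borel set of full measure on which (G4) holds. Let $\mathcal U$ consist of the points $v$ that lie in $\mathcal V_z$ for exactly one $z$, and for which this $z$ belongs to $Z_0$. Denote that $z$ by $\zeta(v)$.

The relation $\{(v,z):v\in\mathcal V_z\}$ is compact. So the points related to two values of $z$ form a $\sigma$-compact set, and $z$ depends continuously on $v$ in the rest of $\mathcal V$. Thus $\mathcal U$ and $\zeta$ are Borel.

By (G3), $P$-almost surely $\pi(RX_J)\in\mathcal U$ and $\zeta(\pi(RX_J))=z$ for all $J$. Hence $\Lambda_m(P)$ is concentrated on $\mathcal U$, and

$$(3.3)\qquad \zeta_\#\Lambda_m(P)=\frac{K!}{(K-m)!}\operatorname{law}(z).$$

*Step 3. The fragments of a competitor.*

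Let $(X',R',t')$ have an ensemble law $P'$ with $M_m(P')=M_m(P)$. By Proposition 2.1, $\Lambda_m(P')=\Lambda_m(P)$. So almost surely $\pi(R'X'_J)\in\mathcal U$ for every $J$.

The conditional law of $R'$ is absolutely continuous, so almost surely every $X'_J$ meets the hypothesis of Step 1. It is therefore congruent to a fragment of some $\Phi(z_J)$. Congruent tuples have the same views, which forces

$$(3.4)\qquad z_J=\zeta(\pi(R'X'_J))\in Z_0.$$

*Step 4. Assembling the fragments.*

Fix an outcome as in Step 3. For each $J$ there is an injection $\kappa_J$ from the labels in $J$ to $\{1,\dots,K\}$ such that $x'_a\mapsto\Phi_{\kappa_J(a)}(z_J)$ preserves distances.

Suppose that $J$ and $J'$ share at least $m-1$ labels. Then $z_J=z_{J'}$ by (G4). The distances in $\Phi(z_J)$ are distinct, so $\kappa_J$ and $\kappa_{J'}$ send each pair of shared labels to the same unordered pair. There are at least three shared labels, and each is the intersection of two such pairs. So the two maps agree on the shared labels.

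Any two $m$-tuples are linked by reorderings and exchanges of one label at a time, and a label common to both can be retained throughout. Hence all $z_J$ equal a single $z'$, and all $\kappa_J$ are restrictions of a single map $\kappa$. Any two labels occur together in some $J$, so $\kappa$ is a permutation and preserves all distances. Thus $[X']=[\Phi(z')]$.

By (3.4), $z'$ is measurable and (3.3) holds with $P'$ and $z'$ in place of $P$ and $z$. So $z'$ and $z$ have the same law, and $[P']=[P]$. □

3.1. *Covalent geometry.* A landscape along which bond lengths stay constant is not generic. For such molecules the constraints themselves can replace genericity.

A *skeleton* is a family $\mathcal T$ of triples of labels, together with a noncollinear triangle $\Delta_T$ for each $T\in\mathcal T$. We require that the triples cover $\{1,\dots,K\}$, and that any two be linked by a chain of triples in which neighbors share two labels. A configuration *conforms* to the skeleton if $X_T\cong\Delta_T$ for all $T$. A connected molecule with fixed bond lengths and fixed bond angles in $(0,\pi)$ has a skeleton, made up of its paths of two bonds.

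THEOREM 3.2 (Fixed covalent geometry). *If $X$ conforms $P$-almost surely to some skeleton, then $\operatorname{ord}(P)\le K$.*

There is no condition on the law of the torsion angles, and the competitors need not have a skeleton. The recovery of depths from known lengths is familiar in computer vision (Taylor [20]), where the labels are given.

PROOF. Let $\mathcal C$ be the set of configurations that conform after some relabeling. It is compact modulo translations. We claim the following for every $X$ with distinct atoms:

$$(3.5)\qquad\text{for almost every }R,\text{ if }\tilde X\in\mathcal C\text{ and }\pi(\tilde X)=\pi(RX),\text{ then }\tilde X\cong X.$$

There are finitely many relabelings, so it suffices to consider conforming $\tilde X$. Discard the rotations for which two atoms of $RX$ have equal depth. Discard also those for which $\pi(RX_T)\in\mathcal V(\Delta_T)$ for some $T$ with $X_T\not\cong\Delta_T$. By Lemma 3.1, only a null set is lost.

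For the remaining $R$, the equality $\pi(\tilde X)=\pi(RX)$ gives $X_T\cong\tilde X_T$ for all $T$. Projected distances also agree. So the depths $s_k$ of $RX$ and $\tilde s_k$ of $\tilde X$ satisfy $|\tilde s_i-\tilde s_j|=|s_i-s_j|$ within each $T$. Thus $\tilde s=\epsilon_Ts+c_T$ on $T$, with $\epsilon_T=\pm1$. Triples sharing two labels have the same $(\epsilon_T,c_T)$, because the $s_k$ are distinct. The same relation therefore holds for all atoms, which proves (3.5).

Let $\mathcal U$ be the set of $v\in\pi(\mathcal C)$ whose preimages in $\mathcal C$ all have one shape, denoted by $\zeta(v)$. As in Step 2, $\mathcal U$ and $\zeta$ are Borel. If $P'$ is any ensemble with $\Lambda_K(P')$ concentrated on $\pi(\mathcal C)$, then (3.5) shows that it is concentrated on $\mathcal U$ and that $\zeta_\#\Lambda_K(P')=K!\,[P']$. This applies to $P$ and, by Proposition 2.1, to every ensemble with the same $K$th moment. □

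## 4. Invisible perturbations.

Call an interior point $z_0\in Z$ *regular* if three conditions hold: $\Phi$ is $C^\infty$ near $z_0$, no three atoms of $\Phi(z_0)$ are collinear, and $z\mapsto[\Phi(z)]$ is injective near $z_0$. The last condition holds when the interatomic distances are distinct at $z_0$ and their derivative in $z$ is injective there. Hence, if $\Phi_0$ is smooth and $d\le3K-6$, then $\Phi_0+p$ has regular points for almost every $p$.

Write $\omega=(z,R,t)$ and $d\omega=dz\,\Psi(dR)\,dt$. An ensemble carried by $\Phi$ is *regular* if the law of $\omega$ dominates a positive multiple of $d\omega$ near some point $(z_0,R_0,t_0)$ with $z_0$ regular.

THEOREM 4.1 (Lower bounds on the order).

(i) *Let $P$ be regular. Some ensemble $P'$ carried by the same landscape has $[P']\ne[P]$ and the same moments up to order $2+\lfloor d/2\rfloor$. Hence $\operatorname{ord}(P)\ge3+\lfloor d/2\rfloor$.*

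(ii) *If $P$ is regular and $d\ge2K-5$, some ensemble $P'$ with $[P']\ne[P]$ yields the same law of $I$.*

(iii) *Let $d<2K-5$ be odd. There is a nonempty $C^1$-open set of landscapes with distinct atoms on which the following holds. If the law of $\omega$ dominates a positive multiple of $d\omega$ on $Z\times\mathsf{SO}(3)\times\{|t|\le1\}$, then $\operatorname{ord}(P)\ge3+\lceil d/2\rceil$.*

We need a perturbation that is invisible in all $m$-fragments at once and that changes the law of $z$, not only that of the pose. It comes from a version of Ore's [15] construction of common multiples, in which we keep track of the principal symbol.

LEMMA 4.1. *Let $V_1,\dots,V_n$ be nowhere vanishing smooth vector fields on a nonempty open set. On some nonempty open subset there is a linear differential operator $D$ with smooth coefficients such that:*

(a) *$D$ has the principal symbol of $V_1^{r_1}\cdots V_n^{r_n}$, for some integers $r_i\ge0$;*

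(b) *$Dg=0$ whenever $g$ is smooth and $V_ig=0$ for some $i$.*

PROOF. We use induction, starting from the identity operator. Suppose that $D$ serves for $V_1,\dots,V_{n-1}$, and put $V=V_n$. Let $D_0=D$ and $D_{k+1}=VD_k-D_kV$. Every $D_k$ has order at most that of $D$. If $Vg=0$, then $V^kDg=D_kg$.

In a chart, the coefficients of the $D_k$ at a point lie in one finite-dimensional space. Let $r$ be least such that $D_0,\dots,D_r$ are linearly dependent at every point. Then $D_0,\dots,D_{r-1}$ are independent on a nonempty open set. On that set, $D_r=\sum_{k<r}c_kD_k$ with smooth $c_k$. The operator $(V^r-\sum_{k<r}c_kV^k)D$ has both properties. □

We shall also *lift* a finite, compactly supported measure $\nu$ on $(\mathbb R^2)^K$ that has a density. Draw $y$ from $\nu$, depths $s$ uniformly from $[0,1]^K$ and $R$ from $\Psi$, all independently. Put $x_k=R^{-1}(y_k,s_k)$ and $t=0$. Then $(X,R)$ has a density, and the projected atoms have distribution $\nu$.

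If $d<3K-6$, the lift gives no mass to the shapes on a landscape. Indeed, the configurations with these shapes form a finite union of locally Lipschitz images of sets of dimension $d+6<3K$.

PROOF OF THEOREM 4.1. (i) Let $m=\min(K,2+\lfloor d/2\rfloor)$, so that $2m<d+5$. For $|J|=m$, put

$$f_J(\omega)=(HR\Phi_j(z)+t)_{j\in J}.$$

Inside the neighborhood given by regularity, choose a nonempty open set $\Omega$ on which the shape determines $z$, no three atoms are collinear, the depths are distinct, and every $f_J$ has constant rank.

We first examine variations of the pose alone. An angular velocity $a$ and a shift velocity $\tau$ move $y_j$ with velocity $H(a\times Rx_j)+\tau$. Suppose that this vanishes for all $j\in J$. For every edge $e=R(x_j-x_i)$ of the fragment, $a\times e$ is then parallel to $e_3$. It is also orthogonal to $e$, and $e\cdot e_3\neq0$. So $a\times e=0$. Consequently, the pure pose variations in $\ker df_J$ form a space of dimension $0$ if $m\ge3$, and of dimension $1$ if $m=2$.

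On the other hand, $\dim\ker df_J\ge d+5-2m$. This is at least $1$, and it is at least $2$ when $m=2$. So $\ker df_J$ contains a vector with nonzero $z$-component. After shrinking $\Omega$, we obtain smooth vector fields $V_J$ and one vector $\xi\in\mathbb R^d$ with

$$(4.1)\qquad V_Jf_J=0,\qquad V_J(\xi\cdot z)\ne0\quad\text{on }\Omega,\text{ for all }J.$$

Let $D$ be given by Lemma 4.1, with order $r=\sum r_J$. Fix a point $\omega_1=(z_1,R_1,t_1)$ of its domain, and let $\alpha(z)=(\xi\cdot(z-z_1))^r$. All derivatives of $\alpha$ of order below $r$ vanish at $\omega_1$, so

$$D\alpha(\omega_1)=r!\prod_J\bigl(V_J(\xi\cdot z)\bigr)^{r_J}(\omega_1)\ne0.$$

Choose a smooth, compactly supported $\chi$ with $\int\chi\,D\alpha\,d\omega\ne0$. Put $h=D^*\chi$, where $D^*$ is the formal adjoint. For every smooth $g$ and every $J$,

$$\int h\,(g\circ f_J)\,d\omega=\int\chi\,D(g\circ f_J)\,d\omega=0,\qquad\text{whereas}\qquad\int h\,\alpha\,d\omega\ne0.$$

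For small $\eta>0$, adding $\eta h\,d\omega$ to the law of $\omega$ therefore gives an ensemble $P'$ carried by $\Phi$, under which every $f_J$ has the same law as before. Proposition 2.1 gives the equality of moments. The law of $z$ has changed, and only in a region where the shape determines $z$. Hence $[P']\ne[P]$.

(ii) If $d\ge2K-4$, the construction in (i) has $m=K$, and Proposition 2.1 applies.

Let $d=2K-5$, and consider $f=f_J$ with $|J|=K$. It maps $2K$ dimensions to $2K$ dimensions. If its constant rank on $\Omega$ is less than $2K$, then (4.1) can still be arranged and the same construction works. Otherwise $f$ is a local diffeomorphism. A small multiple of $d\omega$ on a small ball in $\Omega$ is then a part of $P$ whose image under $f$ has a density. Replace that part by the lift of its image. The law of $y$ is unchanged, but the new ensemble gives positive mass to shapes outside the landscape.

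(iii) Now let $2m=d+5$, so that $3\le m<K$. We build a landscape with many nearly parallel sheets, whose $m$-fragments imitate those of a full-dimensional law.

Fix $X_0$ with no three atoms collinear, and $R_0$ giving them distinct depths. Let $\omega_0=(0,R_0,0)$, where for now $z$ ranges near $0\in\mathbb R^d$. For a linear map $A:\mathbb R^d\to(\mathbb R^3)^K$ and $c\in(\mathbb R^3)^K$, put

$$F(\omega,c)=\bigl(HR(X_0+Az+c)_k+t\bigr)_{k=1}^K.$$

As shown in (i), the pose derivative of each $F_J$ with $|J|=m$ has rank five. So for generic $A$, every $\partial_\omega F_J$ is invertible at $(\omega_0,0)$. Restrict $c$ to a subspace of dimension $2K-2m$, chosen so that $dF$ is invertible there too.

On a small product neighborhood $\Omega\times C$, the map $F$ and all maps $F_J(\cdot,c)$ are diffeomorphisms onto their images. We may assume that this remains true on slightly larger sets, and that the sets $F_J(\Omega,c)$, $c\in C$, contain a common neighborhood of $F_J(\omega_0,0)$. Let $\lambda$ be the uniform law on a sufficiently small product of discs $B=B_1\times\dots\times B_K$ centered at $F(\omega_0,0)$. Then $\lambda$ is the image under $F$ of $w(\omega,c)\mathbf 1_B(F(\omega,c))\,d\omega\,dc$, with $w$ smooth and positive.

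The $J$-marginal density of $\lambda$ at $y_J\in B_J$ accordingly has the form

$$(4.2)\qquad\int_C\gamma(y_J,c)\,\mathbf 1\{\Theta(y_J,c)\in B_{J^c}\}\,dc.$$

Here $\gamma$ is smooth, and $\Theta(y_J,c)$ is the value of $F_{J^c}(\omega,c)$ at the solution $\omega$ of $F_J(\omega,c)=y_J$. The maps $\Theta(y_J,\cdot)$ form a smooth family of diffeomorphisms.

Replace $dc$ by the Riemann sum over a grid $c_1,\dots,c_n$ of mesh $\eta$. This turns $\lambda$ into a measure $\nu$ on $B$, coming from the sheets $z\mapsto X_0+Az+c_i$. Its marginal densities are the Riemann sums of (4.2). The values of $c$ for which $\Theta(y_J,c)$ is within $O(\eta)$ of $\partial B_{J^c}$ have volume $O(\eta)$, uniformly in $y_J$. So the sums converge uniformly as $\eta\to0$.

For fixed $\eta$, the error stays $O(\eta)$ if each sheet is replaced by a sufficiently $C^1$-close map, with $\nu$ defined by the same weights $w$ and cut off to $B$. Indeed, the smooth factors change arbitrarily little, and the indicators can change only for the boundary grid points just counted.

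For $|L|\le m$, let $g_L$ be the density of the $L$-marginal of $\nu$ relative to that of $\lambda$. We can thus ensure that $|g_L-1|<3^{-K}$ for all such $L$. Following Hoeffding [11], set

$$\Gamma(y)=\sum_{|S|\le m}\ \sum_{L\subseteq S}(-1)^{|S\setminus L|}g_L(y_L).$$

There are at most $3^K$ terms, and they would sum to $1$ if every $g_L$ were $1$. Hence $\Gamma>0$. The inner sum for $S$ integrates to zero in each variable indexed by $S$, and the inner sums for $S\subseteq J$ add up to $g_J$. So $\Gamma\lambda$ and $\nu$ have the same $m$-marginals.

Finally, take a smooth landscape that stays near $X_0$ and runs through the $n$ sheets, affinely reparametrized, on disjoint subcubes of $Z$. Take a small $C^1$-neighborhood of it. For $P$ as in the statement, a small multiple of $\nu$ is the image of a part of $P$. Replace that part by the lift of the same multiple of $\Gamma\lambda$. The moments up to order $m$ are unchanged, while the law of the shape changes. So $\operatorname{ord}(P)\ge m+1=3+\lceil d/2\rceil$. □

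4.1. *Observed poses.* The preceding perturbations alter the law of the pose. The next one does not. It applies in particular to the Haar distributed rotations of [16].

THEOREM 4.2. *Let $d\ge5$, and let the density $\mu$ of $z$ be bounded away from zero near a regular point. There is a density $\mu'$ with a different law of shape such that, for every fixed pose, $\mu$ and $\mu'$ give the same moments of $I$ up to order $\lceil d/2\rceil-2$. If $d>2K+2$, they give the same law of $I$ for every fixed pose.*

PROOF. Let $m=\min(K,\lceil d/2\rceil-2)$, so that $2m+2<d$. Let $\mathcal E_r$ be the span of the functions $W\mapsto g(HRw_1,\dots,HRw_m)$, over all rotations $R$ and all polynomials $g$ of degree at most $r$.

Write $w_i=(w_i^1,w_i^2,w_i^3)$. For a dense set of $R$, such a function is a polynomial of degree at most $r$ in the $2m$ quantities $w_i^1+aw_i^3$ and $w_i^2+bw_i^3$, for some $a,b\in\mathbb R$. Expanding in powers of $a$ and $b$, and treating the remaining $R$ by continuity, we find

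$$\dim\mathcal E_r\le(r+1)^2\binom{r+2m}{2m}.$$

The functions $e\circ\Phi_J$, with $e\in\mathcal E_r$ and $|J|=m$, therefore span a space of dimension $O(r^{2m+2})$. For large $r$ this is less than $\binom{r+d}{d}$, the dimension of the space of $r$-jets in $d$ variables. Near the regular point, choose an open set on which the $r$-jets of these functions have constant rank. On a smaller open set there is a nonzero differential operator $D$, of order at most $r$ and with smooth coefficients, that annihilates all of them.

Let $g$ be smooth and fix a pose. At each point, the function $z\mapsto g((HR\Phi_j(z)+t)_{j\in J})$ has the same $r$-jet as some $e\circ\Phi_J$, as one sees by replacing $g$ with its Taylor polynomial. So $D$ annihilates this function as well.

Since $D^*\ne0$, there is a smooth, compactly supported $\chi$ with $h=D^*\chi\ne0$. For small $\eta>0$, the density $\mu'=\mu+\eta h$ gives every projected $m$-fragment the same law as $\mu$ does, in every pose. We conclude as in Theorem 4.1(i). □

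## 5. Statistical inversion.

We now pass from moments to data. The argument is the standard one of [1], [3] and Bandeira, Niles-Weed and Rigollet [4], adapted to an infinite-dimensional parameter.

For $b\ge1$, let $\mathcal P_b$ be the class of ensembles that satisfy, almost surely, $|x_k|\le b$, $|t|\le b$ and $|x_j-x_k|\ge1/b$ for $j\ne k$, and for which

$$\operatorname{law}(X,R)\le b\,\operatorname{law}(X)\otimes\Psi.$$

These conditions are preserved by mixtures and weak limits, so $\mathcal P_b$ is convex and weakly compact. Laws of shape are compared in the Wasserstein distance $d_W$ associated with the quotient metric.

Fix an orthonormal basis $(e_i)$ of $L^2(\mathbb R^2)$. For a finitely supported multi-index $\alpha$ with $|\alpha|\le m$, put

$$M_\alpha(P)=\mathbb E\prod_i\langle I,e_i\rangle^{\alpha_i},\qquad \hat M_\alpha=\frac1N\sum_{n=1}^N\prod_i\sigma^{\alpha_i}\mathrm{He}_{\alpha_i}\!\left(\frac{\langle Y_n,e_i\rangle}{\sigma}\right),$$

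where $\mathrm{He}_k$ is the $k$th monic Hermite polynomial for the standard normal law. Choose positive weights $w_\alpha$ that sum to one, and write $\|M\|_w^2=\sum w_\alpha M_\alpha^2$. The estimator is a measurable choice of

$$(5.1)\qquad \hat P\in\operatorname*{arg\,min}_{P'\in\mathcal P_b}\|\hat M-M(P')\|_w.$$

This is a convex problem. It uses no knowledge of the landscape and estimates no individual pose.

THEOREM 5.1 (Sample complexity). *Let $\sigma\ge1$ be allowed to depend on $N$.*

(i) *If $P\in\mathcal P_b$, $\operatorname{ord}(P)\le m$ and $N/\sigma^{2m}\to\infty$, then $d_W([\hat P],[P])\to0$ in probability.*

(ii) *Let $m\ge2$. If $P$ and $P'$ have the same moments of all orders below $m$, and $N/\sigma^{2m}\to0$, then the total variation distance between the two laws of the data tends to zero. The same is true with observed poses, provided that the poses have the same law and the conditional moments given the pose agree.*

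PROOF. (i) We have $\|I\|_2\le\|\psi\|_2$. Each $\hat M_\alpha$ is unbiased, with variance at most $C\sigma^{2m}/N$ uniformly in $\alpha$. By (5.1),

$$\mathbb E\|M(\hat P)-M(P)\|_w^2\le4\,\mathbb E\|\hat M-M(P)\|_w^2\le4C\sigma^{2m}/N.$$

The maps $P'\mapsto M(P')$ and $P'\mapsto[P']$ are continuous on the compact set $\mathcal P_b$, and $M(P')=M(P)$ implies $[P']=[P]$. So for every $\epsilon>0$ there is a $\delta>0$ such that, on $\mathcal P_b$,

$$(5.2)\qquad\|M(P')-M(P)\|_w<\delta\quad\Longrightarrow\quad d_W([P'],[P])<\epsilon.$$

Markov's inequality gives the result.

(ii) Subtract the common mean image from the data. The signals $v$ and $v'$ are then centered, have norm at most $\beta=2\|\psi\|_2$, and have equal moments of orders below $m$. Relative to pure noise, one observation has likelihood ratio

$$L=\mathbb E_v\exp\{\langle v,\varepsilon\rangle/\sigma-\|v\|^2/(2\sigma^2)\},$$

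and $L'$ is defined likewise. Jensen's inequality gives $L\ge e^{-\beta^2/2}$. Under pure noise, the product of the exponentials for $v$ and $v'$ has mean $e^{\langle v,v'\rangle/\sigma^2}$. Expanding this,

$$\mathbb E_\varepsilon(L-L')^2=\sum_{j\ge0}\frac{\|\mathbb Ev^{\otimes j}-\mathbb Ev'^{\otimes j}\|^2}{j!\,\sigma^{2j}}\le4\sum_{j\ge m}\frac{\beta^{2j}}{j!\,\sigma^{2j}}.$$

The $\chi^2$-divergence for one observation is thus at most $C\sigma^{-2m}$. For $N$ observations it is at most $(1+C\sigma^{-2m})^N-1$, which tends to zero. With observed poses, apply the same bound conditionally on the pose and average. □

Combining Theorems 3.1, 4.1, 4.2 and 5.1 gives the statement announced in the Introduction.

COROLLARY 5.1. *Let $1\le d\le2K-6$. For almost every landscape and every $P\in\mathcal P_b$ carried by it, $[P]$ is consistently estimated when*

$$N/\sigma^{6+2\lceil d/2\rceil}\to\infty.$$

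*Conversely, in each of the following cases there is a fixed, different law of shape that no test can asymptotically distinguish from $[P]$:*

(a) *$P$ is regular and $N=o(\sigma^{6+2\lfloor d/2\rfloor})$;*

(b) *$P$ is as in Theorem 4.1(iii) and $N=o(\sigma^{6+2\lceil d/2\rceil})$;*

(c) *the poses are observed and independent of $z$, the law of $z$ is as in Theorem 4.2, and $N=o(\sigma^{d-2})$.*

In cases (a) and (c) the alternative lies on the same landscape, so knowing the landscape does not help. For even $d$ and regular $P$, the exponent is exactly $d+6$.

## 6. Two examples.

6.1. *A chain with free torsions.* Take a chain of $K$ atoms with fixed, generic bond lengths and angles. Its $d=K-3$ torsion angles parametrize a landscape with regular points. Every ensemble of such chains is identifiable, by Theorem 3.2. Every regular one satisfies

$$3+\lfloor(K-3)/2\rfloor\le\operatorname{ord}(P)\le K.$$

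The full torsional law is thus determined by the images, but the exponent of its sample complexity is proportional to the length of the chain.

6.2. *A tumbling subunit.* Take two generic rigid bodies $A$ and $B$, each with at least four atoms, that share one atom at the origin. Let $B$ be rotated relative to $A$ by a Haar distributed $Q$, independent of the pose. Given the pose, $RQ$ is Haar distributed. Reversing the depths of $RQB$ leaves its projection unchanged and turns it into a uniformly rotated mirror image of $B$.

So replacing $B$ by its mirror image, while keeping $A$, changes the law of the shape but not that of the images, even with observed poses. Here $d=3$. Genericity therefore cannot be dropped from Theorem 3.1. Nor can the triples in Theorem 3.2 be allowed to connect through a single atom.

## 7. Concluding remarks.

For a generic $d$-dimensional family of $K$-atom conformations, identifiability holds up to $d=2K-6$, about two thirds of the $3K-6$ degrees of freedom of the particle. Within that range, the number of images needed grows like $\sigma^{d+O(1)}$, whether or not the poses are known.

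Equal weights were used only to simplify notation. With known positive weights $q_k$, the terms of (2.2) acquire the factors $\prod_{j\in J}q_j$, and the same proofs apply to the law of the shape of the centers. Real molecules also vibrate slightly about their landscape or skeleton. By (5.2), the estimator remains accurate for any ensemble in $\mathcal P_b$ that is sufficiently close to one covered by Section 3.

Several questions remain. Our results fix the ensemble and let $N$ and $\sigma$ grow. They give no explicit constants and no efficient algorithm for (5.1). For odd $d$, we have not determined whether the smaller order $3+\lfloor d/2\rfloor$ suffices on some landscapes. When the law of the pose is known, our bounds determine the exponent only up to an additive constant.

## REFERENCES

[1] ABBE, E., PEREIRA, J. M. and SINGER, A. (2018). Estimation in the group action channel. In *IEEE International Symposium on Information Theory* 561–565.

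[2] BALANOV, A., BENDORY, T., EDIDIN, D., KATZ, J., KREYMER, S. and SHARON, N. (2026). Provable method of moments for cryo-EM. arXiv:2610.17892.

[3] BANDEIRA, A. S., BLUM-SMITH, B., KILEEL, J., NILES-WEED, J., PERRY, A. and WEIN, A. S. (2023). Estimation under group actions: Recovering orbits from invariants. *Appl. Comput. Harmon. Anal.* **66** 236–319.

[4] BANDEIRA, A. S., NILES-WEED, J. and RIGOLLET, P. (2020). Optimal rates of estimation for multi-reference alignment. *Math. Stat. Learn.* **2** 25–75.

[5] BARAŃSKI, K., GUTMAN, Y. and ŚPIEWAK, A. (2020). A probabilistic Takens theorem. *Nonlinearity* **33** 4940–4966.

[6] BENDORY, T., KHOO, Y., KILEEL, J., MICKELIN, O. and SINGER, A. (2023). Autocorrelation analysis for cryo-EM with sparsity constraints: Improved sample complexity and projection-based algorithms. *Proc. Natl. Acad. Sci. USA* **120** e2216507120.

[7] CHEN, M. and LUDTKE, S. J. (2021). Deep learning-based mixed-dimensional Gaussian mixture model for characterizing variability in cryo-EM. *Nature Methods* **18** 930–936.

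[8] ESTEVE-YAGÜE, C., DIEPEVEEN, W., ÖKTEM, O. and SCHÖNLIEB, C.-B. (2022). Spectral decomposition of atomic structures in heterogeneous cryo-EM. arXiv:2209.05546.

[9] FAN, Z., LEDERMAN, R. R., SUN, Y., WANG, T. and XU, S. (2024). Maximum likelihood for high-noise group orbit estimation and single-particle cryo-EM. *Ann. Statist.* **52** 52–77.

[10] GUPTA, H., PHAN, T. H., YOO, J. and UNSER, M. (2020). Multi-CryoGAN: Reconstruction of continuous conformations in cryo-EM using generative adversarial networks. In *Computer Vision – ECCV 2020 Workshops*, Part I.

[11] HOEFFDING, W. (1948). A class of statistics with asymptotically normal distribution. *Ann. Math. Statist.* **19** 293–325.

[12] KAM, Z. (1980). The reconstruction of structure from electron micrographs of randomly oriented particles. *J. Theoret. Biol.* **82** 15–39.

[13] KATSEVICH, E., KATSEVICH, A. and SINGER, A. (2015). Covariance matrix estimation for the cryo-EM heterogeneity problem. *SIAM J. Imaging Sci.* **8** 126–185.

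[14] MATTINGLY, H. H., EVANS, L. and COSSIO, P. (2026). Measurement-limited learning of conformational heterogeneity in cryo-electron microscopy. arXiv:2606.14449.

[15] ORE, O. (1933). Theory of non-commutative polynomials. *Ann. of Math.* **34** 480–508.

[16] PANARETOS, V. M. (2009). On random tomography with unobservable projection angles. *Ann. Statist.* **37** 3272–3306.

[17] PERRY, A., WEED, J., BANDEIRA, A. S., RIGOLLET, P. and SINGER, A. (2019). The sample complexity of multireference alignment. *SIAM J. Math. Data Sci.* **1** 497–517.

[18] SANCHEZ ESPINOSA, D., THIEDE, E. H. and YANG, Y. (2025). Cryo-EM as a stochastic inverse problem. arXiv:2509.05541.

[19] SAUER, T., YORKE, J. A. and CASDAGLI, M. (1991). Embedology. *J. Statist. Phys.* **65** 579–616.

[20] TAYLOR, C. J. (2000). Reconstruction of articulated objects from point correspondences in a single uncalibrated image. *Comput. Vis. Image Underst.* **80** 349–363.

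[21] ULLMAN, S. (1979). The interpretation of structure from motion. *Proc. Roy. Soc. London Ser. B* **203** 405–426.

[22] ZHONG, E. D., BEPLER, T., BERGER, B. and DAVIS, J. H. (2021). CryoDRGN: Reconstruction of heterogeneous cryo-EM structures using neural networks. *Nature Methods* **18** 176–185.
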